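\documentclass[11pt,a4paper]{amsart}
\usepackage[top=3.2cm,bottom=3.8cm,left=3cm,right=2cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\large\bf An elementary proof of a dimensional Brunn--Minkowski inequality\\
for even log-concave measures}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 15pt
\begin{center}
\begin{minipage}{14cm}
{\bf Abstract:}
We give a short proof that an even log-concave probability measure $\mu$ on $\R^n$ satisfies
\[
\mu(\lambda K+(1-\lambda)L)^{p_n}\ge\lambda\mu(K)^{p_n}+(1-\lambda)\mu(L)^{p_n},
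\qquad p_n=\frac1{4(n+1)^2},
\]
whenever $K,L$ are nonempty symmetric convex sets and $0\le\lambda\le1$. This contains Yang's theorem, in which the exponent is $c/(n^2\ln n)$. The proof uses the Pr\'ekopa--Leindler inequality, linear algebra and finite averages.
\end{minipage}
\end{center}

\vskip 20pt
\section{\bf Introduction}

We work in $\R^n$. By the Brunn--Minkowski inequality, the $n$-th root of the volume of
\[
\lambda K+(1-\lambda)L=\{\lambda x+(1-\lambda)y:\ x\in K,\ y\in L\}
\]
is a concave function of $\lambda\in[0,1]$ for any convex bodies $K$ and $L$. Gardner's survey \cite{Gardner} describes this inequality and its many relatives.

The dimensional Brunn--Minkowski conjecture is the corresponding statement for an even log-concave measure $\mu$ and symmetric convex sets $K,L$:
\begin{equation}\label{eq:conj}
\mu(\lambda K+(1-\lambda)L)^{\frac1n}\ge\lambda\mu(K)^{\frac1n}+(1-\lambda)\mu(L)^{\frac1n}.
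\end{equation}
It goes back to Gardner and Zvavitch \cite{GZ} and to Colesanti, Livshyts and Marsiglietti \cite{CLM}. Eskenazis and Moschidis \cite{EM} settled the Gaussian case, and Cordero-Erausquin and Rotem \cite{CR} the rotationally invariant case.

For general $\mu$, Livshyts \cite{Livshyts} obtained \eqref{eq:conj} with $n^{-4-o(1)}$ in place of $1/n$. The exponent was raised to $c/(n^3\ln n)$ by Eskenazis, Giannopoulos and Tziotziou \cite{EGT}, and to $c/(n^2\ln n)$ by Yang \cite{Yang}. Yang's proof combines second variation formulas, a Neumann problem, the weighted Reilly formula, a gradient estimate in isotropic position, and Klartag's bound \cite{Klartag} in the Kannan--Lov\'asz--Simonovits (KLS) problem. With the recent dimension-free KLS bound (see \cite{BKL}), the same proof gives $c/n^2$. In September 2026, an OpenAI preprint \cite{OpenAI} presented a proof of the logarithmic Brunn--Minkowski conjecture, based on moment measures, elliptic regularity and a tensor estimate. By results of Saroglou \cite{Saroglou} and of Livshyts, Marsiglietti, Nayar and Zvavitch \cite{LMNZ}, that conjecture implies \eqref{eq:conj} itself.

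Our aim is therefore a simple proof, and not a record exponent. We show that Yang's theorem, even without the logarithm, requires none of these tools.

\begin{theorem}\label{main}
Put $p_n=\frac1{4(n+1)^2}$. If $\mu$ is an even log-concave probability measure on $\R^n$, $K,L\subseteq\R^n$ are nonempty symmetric convex sets and $\lambda\in[0,1]$, then
\begin{equation}\label{eq:main}
\mu(\lambda K+(1-\lambda)L)^{p_n}\ge\lambda\mu(K)^{p_n}+(1-\lambda)\mu(L)^{p_n}.
\end{equation}
\end{theorem}

For $n\ge2$ we have $p_n\ge\frac1{9n^2}\ge\frac{\ln2}{9n^2\ln n}$, so this includes \cite[Theorem 1.1]{Yang}.

The idea is as follows. If $\mu(L)>\mu(K)$, then the norm with unit ball $K$ has a larger $\mu$-average on $L$ than on $K$. On the other hand, centered densities that nearly give equality in the Pr\'ekopa--Leindler inequality assign nearly the same mean to every norm (Lemma~\ref{lem:norm}). Hence a difference between $\mu(K)$ and $\mu(L)$ forces a gain over log-concavity.

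Stability estimates for such means were studied by Eldan and Klartag \cite{EK}. The closest precedent for our proof is due to Eldan \cite[Section 5]{Eldan}, who obtained stability for the Brunn--Minkowski inequality by localizing two densities with the same noise and interpolating between the two processes. We borrow this scheme, in the discrete form of multiplication by random affine functions (see \cite[Section 2]{Eldan} and \cite{CE}). The way in which we insert a quadratic gain into the Pr\'ekopa--Leindler inequality follows Maurey \cite{Maurey}. The new ingredient is the choice of directions: we localize along eigenvectors of the covariance matrix between the gradient of the norm and the position. With this choice, the thin-shell estimates used in \cite{Eldan,EK} are not needed.

Section~\ref{sec:prelim} fixes notation and states the Pr\'ekopa--Leindler inequality. Section~\ref{sec:proof} contains the proofs of Lemma~\ref{lem:norm} and Theorem~\ref{main}.

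\vskip 20pt
\section{\bf Preliminaries}\label{sec:prelim}

The Euclidean inner product, norm, unit ball and unit sphere are $\langle\cdot,\cdot\rangle$, $|\cdot|$, $B_2^n$ and $\Sph^{n-1}$. Integrals in which no measure is indicated are Lebesgue integrals over $\R^n$. A probability density $f$ is centered if $\int xf(x)\,dx=0$.

\subsection{Convex bodies}
A symmetric convex body is a compact convex set $K=-K$ with interior points. It is the closed unit ball of the norm $\|x\|_K=\inf\{t>0:x\in tK\}$. The dual of a norm $\|\cdot\|$ is $\|\theta\|_*=\max_{\|x\|\le1}\langle\theta,x\rangle$. A norm is differentiable almost everywhere, and at such points its gradient $\xi$ satisfies
\begin{equation}\label{eq:xi}
\|\xi(y)\|_*\le1,\qquad\langle\xi(y),y\rangle=\|y\|.
\end{equation}

\subsection{Log-concave measures}
As in \cite{Yang}, an even log-concave probability measure $\mu$ is one with a density $e^{-V}$, where $V:\R^n\to(-\infty,+\infty]$ is even and convex. Then $V(tx)\le V(x)$ for $0\le t\le1$. A change of variables gives, for each symmetric convex body $K$,
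\begin{equation}\label{eq:dilate}
\mu(tK)\ge t^n\mu(K),\qquad0\le t\le1.
\end{equation}
In particular, $\mu(K)\ge j^{-n}\mu(jK)>0$ for large $j$, and
\begin{equation}\label{eq:depth}
\int_K(1-\|x\|_K)\,d\mu(x)=\int_0^1\mu(tK)\,dt\ge\frac{\mu(K)}{n+1}.
\end{equation}

\subsection{The Pr\'ekopa--Leindler inequality}
We need only the midpoint case; see \cite[Theorem 7.1]{Gardner}.

\begin{theorem}[Pr\'ekopa--Leindler]\label{thm:PL}
If $f,g,h:\R^n\to[0,\infty)$ are integrable and
\begin{equation}\label{eq:PL}
h\Big(\frac{x+y}2\Big)^2\ge f(x)g(y)\qquad\text{for all }x,y\in\R^n,
\end{equation}
then $(\int h)^2\ge\int f\cdot\int g$.
\end{theorem}

\vskip 20pt
\section{\bf Proof of the main result}\label{sec:proof}

We begin with a dimension-free refinement of Theorem~\ref{thm:PL}.

\begin{lemma}\label{lem:norm}
Let $\|\cdot\|$ be a norm on $\R^n$ with closed unit ball $B$. Let $f,g,h:\R^n\to[0,\infty)$ be integrable, vanish outside $B$ and satisfy \eqref{eq:PL}. If $f$ and $g$ are centered probability densities, then
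\[
\ln\int h\ge\frac1{32}\Big(\int\|y\|g(y)\,dy-\int\|x\|f(x)\,dx\Big)^2.
\]
\end{lemma}

\begin{proof}
Write $I=\int\|x\|f(x)\,dx$ and $J=\int\|y\|g(y)\,dy$. We may assume that $0<I\le J\le1$. Let $\xi$ be as in \eqref{eq:xi}. Fix $\eps\in(0,1)$, and take $r>0$ so small that $|\langle\theta,x\rangle|\le\eps$ whenever $|\theta|\le r$ and $x\in2B$.

\medskip
\textbf{Step 1.} Random affine factors.

Starting from $(f_0,g_0,h_0)=(f,g,h)$, we construct random nonnegative functions $f_k,g_k,h_k$ vanishing outside $B$, of which $f_k$ and $g_k$ are probability densities. Given the $k$-th triple, put
\[
a_k=\int xf_k(x)\,dx,\qquad b_k=\int yg_k(y)\,dy,\qquad m_k=\int\xi(y)g_k(y)\,dy,
\]
so that $a_k,b_k\in B$ and $\|m_k\|_*\le1$. Define a linear map $M_k:\R^n\to\R^n$ by
\[
M_k\theta=\int\langle\theta,y-b_k\rangle\,\xi(y)g_k(y)\,dy.
\]
By \eqref{eq:xi} and the bound $\langle m_k,b_k\rangle\le\|b_k\|\le\int\|y\|g_k(y)\,dy$,
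\begin{equation}\label{eq:trace}
\tr M_k=\int\|y\|g_k(y)\,dy-\langle m_k,b_k\rangle\ge0.
\end{equation}
Since a variance is at most the second moment, we also have
\[
\|M_k\theta\|_*^2\le\int\langle\theta,y-b_k\rangle^2g_k(y)\,dy
\le\int\langle\theta,y\rangle^2g_k(y)\,dy\le\|\theta\|_*^2.
\]
Thus the powers of $M_k$ are bounded, and its complex eigenvalues have modulus at most $1$. Let $s_k+it_k$ be an eigenvalue with the largest real part. Then
\begin{equation}\label{eq:s}
0\le\tfrac1n\tr M_k\le s_k\le1.
\end{equation}
Take a corresponding eigenvector $u+iv$, where $u,v\in\R^n$ and $|u|^2+|v|^2=r^2$. This means that
\[
M_ku=s_ku-t_kv,\qquad M_kv=t_ku+s_kv.
\]
Choose $\theta_k$ from the list $u,-u,v,-v$, giving each entry probability $\frac14$. We write $\E_k$ for the average over this choice with the earlier choices fixed, and $\E$ for the average over all choices. Every such average below is a finite sum. By the last display, for every symmetric matrix $A$,
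\begin{equation}\label{eq:eigen}
\E_k\langle M_k\theta_k,A\theta_k\rangle=s_k\,\E_k\langle\theta_k,A\theta_k\rangle,
\qquad
\E_k|M_k\theta_k|^2=\frac{r^2}2(s_k^2+t_k^2).
\end{equation}

Now set $\alpha_k(x)=\langle\theta_k,x-a_k\rangle$, $\beta_k(x)=\langle\theta_k,x-b_k\rangle$ and
\[
f_{k+1}=(1+\alpha_k)f_k,\qquad g_{k+1}=(1+\beta_k)g_k,\qquad
h_{k+1}=\Big(1+\frac{\alpha_k+\beta_k}2\Big)h_k.
\]
These functions are nonnegative because $|\alpha_k|,|\beta_k|\le\eps$ on $B$. The first two have integral $1$ by the definition of $a_k$ and $b_k$. Since $\E_k\theta_k=0$, we have for all $k$
\begin{equation}\label{eq:mean}
\E f_k=f,\qquad\E g_k=g,\qquad\E h_k=h.
\end{equation}

\medskip
\textbf{Step 2.} The means of the norm and sums of squares.

Let $P_k=\sum_{j<k}s_j\alpha_j^2$ and $Q_k=\sum_{j<k}s_j\beta_j^2$. We claim that
\begin{equation}\label{eq:identity}
\E\int P_kf_k=\E\langle m_k,a_k\rangle,\qquad\E\int Q_kg_k=\E\langle m_k,b_k\rangle.
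\end{equation}
For $k=0$ all four quantities vanish, as $a_0=b_0=0$. If $A_k$ is the covariance matrix of $f_k$, then
\[
a_{k+1}=a_k+A_k\theta_k,\qquad m_{k+1}=m_k+M_k\theta_k.
\]
Terms that are odd in $\theta_k$ have average zero. Hence, by \eqref{eq:eigen},
\begin{align*}
\E_k\langle m_{k+1},a_{k+1}\rangle-\langle m_k,a_k\rangle
&=\E_k\langle M_k\theta_k,A_k\theta_k\rangle
=s_k\,\E_k\int\alpha_k^2f_k\\
&=\E_k\int(P_k+s_k\alpha_k^2)(1+\alpha_k)f_k-\int P_kf_k.
\end{align*}
Since $(P_k+s_k\alpha_k^2)(1+\alpha_k)f_k=P_{k+1}f_{k+1}$, the first identity in \eqref{eq:identity} follows by induction. The same computation with the covariance matrix of $g_k$ proves the second.

Next, \eqref{eq:eigen} gives $\E|m_{k+1}|^2-\E|m_k|^2\ge\frac{r^2}2\E s_k^2$. The vectors $m_k$ are uniformly bounded, so $\sum_k\E s_k^2<\infty$. Therefore $\E\tr M_k\to0$ by \eqref{eq:s}. Combining \eqref{eq:trace}, \eqref{eq:mean} and \eqref{eq:identity}, we obtain
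\begin{equation}\label{eq:limits}
\E\int P_kf_k\le\E\|a_k\|\le I,\qquad
\E\int Q_kg_k=J-\E\tr M_k\longrightarrow J.
\end{equation}

\medskip
\textbf{Step 3.} The gain in the Pr\'ekopa--Leindler inequality.

Put $\kappa=(2+2\eps)^{-2}$ and $\rho=\sqrt{J/I}\ge1$. For numbers $\alpha,\beta\in[-\eps,\eps]$ and $s\in[0,1]$,
\[
\frac{(1+\alpha)(1+\beta)}{\big(1+\frac{\alpha+\beta}2\big)^2}
=1-\Big(\frac{\alpha-\beta}{2+\alpha+\beta}\Big)^2\le e^{-\kappa(\alpha-\beta)^2},
\]
and, since $2\alpha\beta\le\rho\alpha^2+\rho^{-1}\beta^2$,
\[
(\alpha-\beta)^2\ge s(\alpha-\beta)^2\ge(1-\rho)s\alpha^2+(1-\rho^{-1})s\beta^2.
\]
For $x,y\in B$, apply these inequalities with $\alpha=\alpha_j(x)$, $\beta=\beta_j(y)$ and $s=s_j$. The value of the function $\alpha_j+\beta_j$ at $\frac{x+y}2$ is $\alpha_j(x)+\beta_j(y)$. So, multiplying over $j<k$ and using \eqref{eq:PL}, we get
\[
h_k\Big(\frac{x+y}2\Big)^2\ge f_k(x)e^{\kappa(1-\rho)P_k(x)}\cdot g_k(y)e^{\kappa(1-\rho^{-1})Q_k(y)}.
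\]
This also holds when $x$ or $y$ lies outside $B$, because the right side is then zero. Theorem~\ref{thm:PL}, followed by Jensen's inequality for the densities $f_k$ and $g_k$, yields
\[
2\ln\int h_k\ge\kappa(1-\rho)\int P_kf_k+\kappa(1-\rho^{-1})\int Q_kg_k.
\]
By \eqref{eq:mean} and the concavity of the logarithm, $\E\ln\int h_k\le\ln\int h$. Taking averages, letting $k\to\infty$ and using \eqref{eq:limits}, we conclude that
\[
2\ln\int h\ge\kappa(1-\rho)I+\kappa(1-\rho^{-1})J
=\kappa\big(\sqrt J-\sqrt I\big)^2\ge\frac\kappa4(J-I)^2.
\]
As $\eps\downarrow0$ we have $\kappa\to\frac14$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $d\mu=e^{-V}dx$. We treat in turn nearby bodies, arbitrary bodies and arbitrary convex sets.

\medskip
\textbf{Step 1.} The midpoint inequality for nearby bodies.

Let $R>1$ and $p=p_nR^{-2n-2}$. We show that symmetric convex bodies with $L\subseteq RK$ and $K\subseteq RL$ satisfy
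\begin{equation}\label{eq:mid}
\mu\Big(\frac{K+L}2\Big)^p\ge\frac{\mu(K)^p+\mu(L)^p}2.
\end{equation}
We may assume that $\eta=\ln(\mu(L)/\mu(K))\ge0$. By \eqref{eq:dilate}, $e^\eta\le R^n$. Since $V$ is convex, the functions
\[
f=\frac{\mathbf 1_Ke^{-V}}{\mu(K)},\qquad g=\frac{\mathbf 1_Le^{-V}}{\mu(L)},\qquad
h=\frac{\mathbf 1_{(K+L)/2}\,e^{-V}}{\sqrt{\mu(K)\mu(L)}}
\]
satisfy \eqref{eq:PL}. They vanish outside $RK$, and $f,g$ are even probability densities. For every $x$,
\[
(1-\|x\|_K)g(x)\le e^{-\eta}(1-\|x\|_K)f(x).
\]
Indeed, $g\le e^{-\eta}f$ on $K$, while outside $K$ the left side is nonpositive and the right side is zero. Together with \eqref{eq:depth}, this gives
\[
\int\|x\|_K(g-f)\,dx=\int(1-\|x\|_K)(f-g)\,dx
\ge\frac{1-e^{-\eta}}{n+1}\ge\frac{\eta e^{-\eta}}{n+1}\ge\frac{\eta}{(n+1)R^n}.
\]
Lemma~\ref{lem:norm}, applied to the norm $R^{-1}\|\cdot\|_K$, now shows that
\[
\ln\int h\ge\frac{\eta^2}{32(n+1)^2R^{2n+2}}=\frac{p\eta^2}8.
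\]
Since $e^{t^2/2}\ge\cosh t$, it follows that $(\int h)^p\ge\cosh(p\eta/2)$. Multiplication by $(\mu(K)\mu(L))^{p/2}$ gives \eqref{eq:mid}.

\medskip
\textbf{Step 2.} Arbitrary symmetric convex bodies.

Let $K_\lambda=\lambda K+(1-\lambda)L$. Its support function is the corresponding convex combination of the positive support functions of $K$ and $L$, so its logarithm is uniformly continuous on $[0,1]\times\Sph^{n-1}$. Thus for each $R>1$ there is $\delta>0$ such that $K_\sigma\subseteq RK_\tau$ whenever $|\sigma-\tau|\le\delta$. In view of \eqref{eq:dilate}, this shows that $\lambda\mapsto\mu(K_\lambda)$ is continuous.

Fix $R>1$ and let $p=p_nR^{-2n-2}$. Since $\frac12(K_\sigma+K_\tau)=K_{(\sigma+\tau)/2}$, Step 1 shows that the continuous function $\lambda\mapsto\mu(K_\lambda)^p$ is midpoint concave, and hence concave, on every subinterval of length at most $\delta$. It is therefore concave on $[0,1]$. Letting $R\downarrow1$ proves \eqref{eq:main} for $K$ and $L$.

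\medskip
\textbf{Step 3.} Arbitrary nonempty symmetric convex sets.

We finish with the usual truncation, as in \cite{Yang}. Let $K^{(j)}$ and $L^{(j)}$ be the closures of $K\cap jB_2^n$ and $L\cap jB_2^n$. Apply Step 2 to $K^{(j)}+\delta B_2^n$ and $L^{(j)}+\delta B_2^n$. As $\delta\downarrow0$, their Minkowski combination decreases to the compact set $\lambda K^{(j)}+(1-\lambda)L^{(j)}$, which lies in the closure of $\lambda K+(1-\lambda)L$. The boundary of a convex set is Lebesgue null, so
\[
\mu(\lambda K+(1-\lambda)L)^{p_n}\ge\lambda\mu(K\cap jB_2^n)^{p_n}+(1-\lambda)\mu(L\cap jB_2^n)^{p_n}.
\]
Letting $j\to\infty$ completes the proof.
\end{proof}

\begin{remark}
Lemma~\ref{lem:norm} assumes no log-concavity, and its constant does not depend on $n$. The factor $(n+1)^{-2}$ in $p_n$ comes entirely from squaring the constant in \eqref{eq:depth}. That inequality is an equality when the density of $\mu$ is constant on $K$, so the argument as it stands does not reach the exponent $1/n$ in \eqref{eq:conj}.
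\end{remark}

\vskip 20pt
\end{document}
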